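\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfone}{\boldsymbol{1}}
\newcommand{\bfzero}{\boldsymbol{0}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\bfPi}{\boldsymbol{\Pi}}
\newcommand{\bfPsi}{\boldsymbol{\Psi}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\QSD}{\operatorname{QSD}}
\newcommand{\BIBD}{\operatorname{BIBD}}
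\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\begin{frontmatter}
\title{Short Proofs for Flat and Hadamard Equiangular Tight Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equiangular tight frames (ETFs) describe lines that are spread as far apart as possible.
An ETF is flat when its vectors have unimodular entries, and Hadamard when its matrix consists of rows of a Hadamard matrix.
Fickus, Jasper, Mixon and Peterson proved that a class of real ETFs, which includes the nontrivial flat ones, is equivalent to a class of quasi-symmetric designs.
We give a short, self-contained proof of their theorem in full.
It treats tightness before equiangularity: tightness corresponds to having a block design, after which the intersection numbers are read off from Hamming distances.
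We also give short proofs of their results that Kirkman ETFs are possibly-complex Hadamard and that Steiner ETFs have explicit Naimark complements.
For the former, we recognize the Hadamard matrix as a generalized tensor product.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Equiangular tight frames solve the problem of spreading $n$ lines as far apart as possible in $\bbF^d$, where $\bbF$ denotes $\bbR$ or $\bbC$.
Welch~\cite{Welch74} showed that any $n>d$ nonzero vectors $\bfphi_j$ in $\bbF^d$ satisfy
\begin{equation*}
\max_{i\neq j}\frac{\abs{\ip{\bfphi_i}{\bfphi_j}}^2}{\norm{\bfphi_i}^2\norm{\bfphi_j}^2}\geq\frac{n-d}{d(n-1)}.
\end{equation*}
Let $\bfPhi$ be the matrix having these vectors as its columns.
For vectors of a common norm, equality holds exactly when $\bfPhi\bfPhi^*$ is a multiple of the identity and $\abs{\ip{\bfphi_i}{\bfphi_j}}$ takes a single value for $i\neq j$~\cite{StrohmerH03}.
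These two properties are \textit{tightness} and \textit{equiangularity}, and vectors of a common nonzero norm that have both form an \textit{equiangular tight frame} (ETF).
Following~\cite{FickusJMP21}, we call an ETF \textit{flat} if all entries of $\bfPhi$ are unimodular, and \textit{(complex) Hadamard} if rows can be appended to $\bfPhi$ to form a (complex) Hadamard matrix.

Fickus, Jasper, Mixon and Peterson~\cite{FickusJMP21} proved two principal results about such ETFs.
(All numbering and comparisons below refer to the March 2017 arXiv version of that paper.)
Their Theorem~3, which has the longest proof and is our main concern, decides when the all-ones vector and a shifted, scaled family of $\set{0,1}$-valued vectors form an ETF.
The answer is that the family must be a \textit{quasi-symmetric design} with certain parameters.
A preliminary version appeared in~\cite{FickusJMP15}.
As noted in~\cite{FickusJMP21}, the flat case can also be reached through codes that meet the Grey--Rankin bound, by combining theorems of McGuire~\cite{McGuire97} and of Jasper, Mixon and Fickus~\cite{JasperMF14}.
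That route misses the non-flat ETFs, such as one with $(d,n)=(15,36)$.
Other links between these designs and equiangular lines are studied in~\cite{Gillespie18,CasazzaTT19}, but the proof in~\cite{FickusJMP21} is the only one of the full theorem that we know.

That proof begins with the norms and angles of the columns of $\bfPhi$.
This leads to a quadratic equation for the shift, whose discriminant must be rewritten in terms of design parameters before any design is known to be present.
The design is then found in a second pass.
In this paper we begin with the rows.
Up to a multiple of the all-ones matrix, $\bfPhi\bfPhi^*$ does not depend on the shift, and neither do the distances between the shifted vectors.
As a result, the design and all of its parameters appear with almost no calculation.

The second principal result, Theorem~2 of~\cite{FickusJMP21}, says that the \textit{Kirkman ETFs} of~\cite{JasperMF14} are possibly-complex Hadamard.
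It is deduced there from Theorem~1, which constructs Naimark complements of \textit{Steiner ETFs}~\cite{GoethalsS70,FickusMT12}.
We prove it directly, by observing that the matrix in question is a generalized tensor product in the sense of Hosoya and Suzuki~\cite{HosoyaS03}.

Section~2 fixes notation.
Section~3 proves the equivalence with quasi-symmetric designs.
Section~4, which is independent of Section~3, treats Kirkman and Steiner ETFs.
No result of~\cite{FickusJMP21} is assumed, and we do not use the Welch bound or its equality case.

\section{Preliminaries}

We write $[n]=\set{1,\dotsc,n}$, and use $\bfone$ and $\bfJ$ for vectors and matrices of ones.
Suppose the $n$ columns of $\bfPhi$ form an ETF for $\bbF^d$, with $\bfPhi\bfPhi^*=\alpha\bfI$, squared norms $\beta$, and inner products of modulus $\gamma$.
Computing $\Tr(\bfPhi\bfPhi^*)$ and $\norm{\bfPhi^*\bfphi_j}^2$ in two ways each gives
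\begin{equation}
\label{eq.ETF constants}
\alpha d=n\beta,
\qquad
\alpha\beta=\beta^2+(n-1)\gamma^2.
\end{equation}
A \textit{Naimark complement} of $\bfPhi$ is a matrix $\widetilde{\bfPhi}$ that, when stacked under $\bfPhi$, gives a multiple of a unitary matrix.
Since $\widetilde{\bfPhi}^*\widetilde{\bfPhi}=\alpha\bfI-\bfPhi^*\bfPhi$, its columns also form an ETF.
A \textit{possibly-complex Hadamard matrix} is a square matrix with unimodular entries and orthogonal rows.
Conjugate transposes, tensor products, and row and column permutations preserve this property.

A $\set{0,1}$-valued $b\times v$ matrix $\bfX$ is the \textit{incidence matrix} of the \textit{blocks} $\calB_1,\dotsc,\calB_b\subseteq[v]$ on which its rows are supported.
The elements of $[v]$ are \textit{vertices}.
The blocks form a \textit{balanced incomplete block design} $\BIBD(v,k,\lambda,r,b)$ when $0<k<v$ and
\begin{equation}
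\label{eq.BIBD}
\bfX\bfone=k\bfone,
\qquad
\bfX^\rmT\bfone=r\bfone,
\qquad
\bfX^\rmT\bfX=(r-\lambda)\bfI+\lambda\bfJ.
\end{equation}
Evaluating $\bfone^\rmT\bfX\bfone$ and $\bfX^\rmT\bfX\bfone$ gives the standard relations
\begin{equation}
\label{eq.BIBD parameters}
r=\tfrac{bk}{v},
\qquad
\lambda=\tfrac{r(k-1)}{v-1},
\end{equation}
and so $r>\lambda$.
A \textit{quasi-symmetric design} $\QSD(v,k,\lambda,r,b,x,y)$ is a BIBD with $b>v$ in which $\abs{\calB_i\cap\calB_j}\in\set{x,y}$ whenever $i\neq j$, where $x<y$.
It is well known that both values then occur, so that both are nonnegative integers.
Indeed, suppose only one value $t$ occurs.
The blocks of a BIBD are not all equal, so $t<k$.
Then $\bfX\bfX^\rmT=(k-t)\bfI+t\bfJ$ has rank $b>v$, which is impossible.

\section{Real equiangular tight frames from block designs}

For an example, take the $15$ two-element subsets of $[6]$.
Represent each by the vector that is $-1$ on the subset and $1$ elsewhere.
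Each such vector has inner product $2$ with $\bfone$.
If two subsets share $t$ vertices, their vectors differ in $2(2-t)$ places, and so have inner product $6-4(2-t)=\pm2$.
With $\bfone$, we obtain $16$ equiangular vectors in $\bbR^6$.

In general, let $\bfX$ be any $\set{0,1}$-valued $b\times v$ matrix with $b>v>1$.
For $\delta,\varepsilon\in\bbR$, put
\begin{equation}
\label{eq.setup}
\bfPhi=\begin{bmatrix}\bfone&\delta\bfJ+\varepsilon\bfX^\rmT\end{bmatrix},
\qquad
n=b+1,
\qquad
w=\bigl[\tfrac{v(n-v)}{b}\bigr]^{\frac12}.
\end{equation}
We number the columns of $\bfPhi$ from zero, so that $\bfphi_0=\bfone$ and $\bfphi_i$ corresponds to $\calB_i$.
All we need to know about $w$ is that it is the positive solution of $v^2+bw^2=nv$.
We use two facts about $\bfPhi$:
\begin{gather}
\label{eq.column sums}
\ip{\bfone}{\bfphi_i}=\delta v+\varepsilon\abs{\calB_i}\quad\text{for all }i\in[b],\\
\label{eq.modulo J}
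\text{if }\bfX^\rmT\bfone=r\bfone,\text{ then }\bfPhi\bfPhi^\rmT-\varepsilon^2\bfX^\rmT\bfX\text{ is a multiple of }\bfJ.
\end{gather}
The multiple in~\eqref{eq.modulo J} is $1+\delta^2b+2\delta\varepsilon r$, but its value is never needed.
The first step concerns tightness, and applies to block designs whether or not they are quasi-symmetric.

\begin{proposition}
\label{prop.tight}
In the setting of~\eqref{eq.setup}, the following are equivalent:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
$\bfPhi\bfPhi^\rmT=n\bfI$, and $\ip{\bfone}{\bfphi_i}=w$ for all $i\in[b]$.
\item
$\bfX$ is the incidence matrix of a $\BIBD(v,k,\lambda,r,b)$, and
\begin{equation}
\label{eq.two equations}
\delta v+\varepsilon k=w,
\qquad
\varepsilon^2(r-\lambda)=n.
\end{equation}
\end{enumerate}
When they hold,
\begin{equation}
\label{eq.Gram}
\ip{\bfphi_i}{\bfphi_j}=v-\varepsilon^2(k-\abs{\calB_i\cap\calB_j})\quad\text{for all }i,j\in[b].
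\end{equation}
\end{proposition}

\begin{proof}
Assume (a).
Since $\bfPhi$ has rank $v>1$, some column is not a multiple of $\bfone$.
Thus $\varepsilon\neq0$, and~\eqref{eq.column sums} shows that all blocks have the same size $k$, where $\delta v+\varepsilon k=w$ and $0<k<v$.
Next,
\begin{equation}
\label{eq.expansion of one}
n\bfone=\bfPhi(\bfPhi^\rmT\bfone)=v\bfone+w\sum_{i=1}^b\bfphi_i=(v+w\delta b)\bfone+w\varepsilon\bfX^\rmT\bfone,
\end{equation}
so $\bfX^\rmT\bfone=r\bfone$ for some $r$.
Now~\eqref{eq.modulo J} gives $\bfX^\rmT\bfX=n\varepsilon^{-2}\bfI+\lambda\bfJ$ for some $\lambda$.
The diagonal entries of $\bfX^\rmT\bfX$ equal $r$, so $r-\lambda=n\varepsilon^{-2}$.
This proves (b).

Assume (b).
Then~\eqref{eq.column sums} gives $\ip{\bfone}{\bfphi_i}=w$, while~\eqref{eq.BIBD} and~\eqref{eq.modulo J} give $\bfPhi\bfPhi^\rmT=n\bfI+\mu\bfJ$ for some $\mu$.
The entries of this $v\times v$ matrix sum to
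\begin{equation}
\label{eq.entry sum}
\norm{\bfPhi^\rmT\bfone}^2=v^2+bw^2=nv,
\end{equation}
so $\mu=0$.
This proves (a).

Finally, assume both.
The vectors $\bfphi_1,\dotsc,\bfphi_b$ are rearrangements of one another, and their squared norms sum to $\Tr(n\bfI)-\norm{\bfone}^2=bv$.
Each therefore has squared norm $v$.
Since $\bfphi_i-\bfphi_j$ is $\pm\varepsilon$ on the symmetric difference of $\calB_i$ and $\calB_j$ and is zero elsewhere,
\begin{equation*}
2v-2\ip{\bfphi_i}{\bfphi_j}=\norm{\bfphi_i-\bfphi_j}^2=2\varepsilon^2(k-\abs{\calB_i\cap\calB_j}).\qedhere
\end{equation*}
\end{proof}

Setting~\eqref{eq.Gram} equal to $\pm w$ now gives the main theorem.

\begin{theorem}[Theorem~3 of~\cite{FickusJMP21}]
\label{thm.QSD}
In the setting of~\eqref{eq.setup}, one can choose $\delta,\varepsilon\in\bbR$ so that $\set{\bfphi_i}_{i=0}^b$ is an ETF for $\bbR^v$ with every $\ip{\bfphi_0}{\bfphi_i}$ positive if and only if the blocks of $\bfX$ form a $\QSD(v,k,\lambda,r,b,x,y)$ with $0<k<v$, with $r$ and $\lambda$ as in~\eqref{eq.BIBD parameters}, and with
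\begin{equation}
\label{eq.xy}
x=k-\tfrac{(v+w)(r-\lambda)}{n},
\qquad
y=k-\tfrac{(v-w)(r-\lambda)}{n}.
\end{equation}
For such a design exactly two choices work, namely
\begin{equation}
\label{eq.delta epsilon}
\delta=\tfrac1v\bigl[w\pm k(\tfrac{n}{r-\lambda})^{\frac12}\bigr],
\qquad
\varepsilon=\tfrac1k(w-\delta v)=\mp(\tfrac{n}{r-\lambda})^{\frac12}.
\end{equation}

Now let $\bfPhi$ be any $\set{\pm1}$-valued $d\times n$ matrix with $1<d<n-1$, and put $v=d$ and $b=n-1$.
Negate rows and then columns as needed so that $\bfPhi=\begin{bmatrix}\bfone&\bfJ-2\bfX^\rmT\end{bmatrix}$ and every $\ip{\bfphi_0}{\bfphi_i}$ is nonnegative.
Its columns are an ETF for $\bbR^d$ precisely when the blocks of $\bfX$ form a $\QSD(v,k,\lambda,r,b,x,y)$ with $r$ and $\lambda$ as in~\eqref{eq.BIBD parameters} and
\begin{equation}
\label{eq.flat parameters}
k=\tfrac{v-w}{2},
\qquad
x=\tfrac{v-3w}{4},
\qquad
y=\tfrac{v-w}{4}.
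\end{equation}
When this happens, $d$ and $w$ are even integers and $4$ divides $n$.
\end{theorem}

\begin{proof}
By~\eqref{eq.ETF constants}, an ETF of $n$ vectors for $\bbR^v$ that contains $\bfone$ has $(\alpha,\beta,\gamma)=(n,v,w)$.
Hence any ETF of either kind in the statement satisfies (a) of Proposition~\ref{prop.tight}.
Given (a), all columns have squared norm $v$, so they form an ETF exactly when~\eqref{eq.Gram} equals $\pm w$ for all $i\neq j$.
Thus a pair $(\delta,\varepsilon)$ gives an ETF of the required kind if and only if
\begin{equation}
\label{eq.criterion}
\text{(b) holds, and }\abs{\calB_i\cap\calB_j}\in\bigl\{k-\tfrac{v+w}{\varepsilon^2},\,k-\tfrac{v-w}{\varepsilon^2}\bigr\}\text{ for all }i\neq j.
\end{equation}
Every BIBD satisfies~\eqref{eq.BIBD parameters} and $r>\lambda$, so~\eqref{eq.two equations} has exactly the two solutions~\eqref{eq.delta epsilon}.
For either one, the two numbers in~\eqref{eq.criterion} are those in~\eqref{eq.xy}.
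This proves the first part.

For $(\delta,\varepsilon)=(1,-2)$, condition~\eqref{eq.criterion} says that the blocks form a QSD satisfying~\eqref{eq.flat parameters} and $n=4(r-\lambda)$.
The last equation holds automatically for a BIBD with $k=\frac{v-w}2$.
Indeed, $\bfPhi\bfPhi^\rmT=4(r-\lambda)\bfI+\mu\bfJ$ by~\eqref{eq.modulo J}.
Its entries sum to $nv$ as in~\eqref{eq.entry sum}, and each diagonal entry is $n$ because $\bfPhi$ is $\set{\pm1}$-valued.
So $\mu=0$ and $n=4(r-\lambda)$.
This proves the second equivalence, and shows that $4$ divides $n$.
Lastly, $w=2(y-x)$ and $d=4y+w$ are even.
\end{proof}

Two steps above are shared with~\cite{FickusJMP21}: the use of~\eqref{eq.expansion of one} to show that every vertex lies in the same number of blocks, and the closing parity argument.
Reading a design off the rows of a normalized $\set{\pm1}$-valued matrix is much older, being the classical way to obtain a symmetric design from a Hadamard matrix.
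The saving comes from proving $\varepsilon^2(r-\lambda)=n$ first, and then getting the norms from a trace and the angles from distances.
This removes the quadratic equation for $\delta$, the evaluation of its discriminant, the two later calculations that reuse that discriminant, and the check that formally defined values of $r$ and $\lambda$ agree with the actual counts.

\subsection{Integrality conditions for real flat ETFs}

Corollary~3 of~\cite{FickusJMP21} sharpens the last claim of Theorem~\ref{thm.QSD} by appealing to integrality theorems of Sustik, Tropp, Dhillon and Heath~\cite{SustikTDH07}.
Equation~\eqref{eq.expansion of one} can be used in their place.

\begin{corollary}
For a real flat ETF with $1<d<n-1$, the numbers $s=\frac{n-d}{w}$ and $t=\frac dw$ are odd integers, and $16$ divides $n$.
\end{corollary}

\begin{proof}
Normalize as in Theorem~\ref{thm.QSD}, which shows that $b$ is odd and $w$ is even.
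By~\eqref{eq.expansion of one}, $s\bfone=\sum_{i=1}^b\bfphi_i$.
So $s$ is a sum of $b$ signs, and is odd.
Taking the inner product with $\bfphi_1$ and dividing by $w$ shows that $s-t$ is a sum of $b-1$ signs, so $t$ is odd too.
Since $n=w(s+t)=st+1$,
\begin{equation*}
n(s-w)=w(s+t)s-(st+1)w=w(s^2-1).
\end{equation*}
The right-hand side is divisible by $16$, and $s-w$ is odd.
\end{proof}

\section{Kirkman equiangular tight frames and generalized tensor products}

We first recall the construction in~\cite{FickusJMP21}.
Let $\bfX$ be the incidence matrix of a $\BIBD(v,k,1,r,b)$, and let $\bfPi$ be any permutation matrix of size $bk=vr$ with $\bfX=(\bfI_b\otimes\bfone_k^\rmT)\bfPi(\bfI_v\otimes\bfone_r)$.
Let $\bfF$ and $\bfG$ be possibly-complex Hadamard matrices of sizes $k$ and $r+1$.
Denote the columns of $\bfF$ by $\bff_l$, the first $r$ columns of $\bfG$ by $\bfG_1$, and the last column of $\bfG$ by $\bfg_2$.
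Define
\begin{equation*}
\bfPhi_l=(\bfI_b\otimes\bff_l^*)\bfPi(\bfI_v\otimes\bfG_1^*),
\qquad l\in[k].
\end{equation*}

The matrix $\bfPi$ just records two numberings.
Its $(i,j)$th submatrix of size $k\times r$ is zero unless $j\in\calB_i$, in which case it has a single $1$, say in position $(p(i,j),q(i,j))$.
Because $\bfPi$ is a permutation matrix, $p(i,\cdot)$ numbers the vertices of $\calB_i$ bijectively by $[k]$, and $q(\cdot,j)$ numbers the blocks through $j$ bijectively by $[r]$.
Indexing columns by $(j,s)\in[v]\times[r+1]$, we have
\begin{equation}
\label{eq.Steiner entries}
\bfPhi_l(i,(j,s))=
\begin{cases}
\bfF^*(l,p(i,j))\,\bfG^*(q(i,j),s),&j\in\calB_i,\\
0,&j\notin\calB_i.
\end{cases}
\end{equation}

The usual argument for Steiner ETFs~\cite{GoethalsS70,FickusMT12} shows that these columns are equiangular.
Each has squared norm $r$.
If $j\neq j'$, the supports of columns $(j,s)$ and $(j',s')$ meet in exactly one place, so their inner product is unimodular.
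If $j=j'$ and $s\neq s'$, the factors from $\bfF$ cancel.
What remains is the inner product of two orthogonal columns of $\bfG^*$ with its last term omitted, which is again unimodular.

The design is \textit{resolvable} if its blocks split into $r$ \textit{parallel classes}, each a partition of $[v]$ into $\frac vk$ blocks.
In that case we list the blocks class by class.

\begin{theorem}[Theorem~2 of~\cite{FickusJMP21}]
\label{thm.Kirkman}
Suppose the design is resolvable, and let $\bfE$ be a possibly-complex Hadamard matrix of size $\frac vk$.
Then the matrices $\bfPsi_l=(\bfI_r\otimes\bfE)\bfPhi_l$, $l\in[k]$, give flat ETFs for $\bbF^b$ and have mutually orthogonal row spaces.
Stacking $\bfPsi_2,\dotsc,\bfPsi_k$ and $(\bfE\otimes\bfF)(\bfI_v\otimes\bfg_2^*)$ gives a flat Naimark complement of $\bfPsi_1$, which is therefore a possibly-complex Hadamard ETF.

In particular, a real Hadamard matrix of size $u$ yields a real Hadamard ETF with $(d,n)=(u(2u-1),4u^2)$.
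\end{theorem}

\begin{proof}
For a class $c\in[r]$ and a vertex $j$, let $\calB_i$ be the block of class $c$ that contains $j$.
Let $t_c(j)$ be its position within the class, and put $p_c(j)=p(i,j)$ and $q_j(c)=q(i,j)$.
By~\eqref{eq.Steiner entries},
\begin{equation*}
\bfPsi_l((c,e),(j,s))
=\underbrace{\bfE(e,t_c(j))\,\bfF^*(l,p_c(j))}_{=:\,\bfU_c((e,l),j)}\ \underbrace{\bfG^*(q_j(c),s)}_{=:\,\bfV_j(c,s)}.
\end{equation*}
Extend these definitions to $c=r+1$ by setting $\bfU_{r+1}=\bfE\otimes\bfF$ and $q_j(r+1)=r+1$.
Then the rows of $\bfPsi_1,\dotsc,\bfPsi_k$ and $(\bfE\otimes\bfF)(\bfI_v\otimes\bfg_2^*)$ are together exactly the rows of the square matrix
\begin{equation}
\label{eq.generalized tensor}
\bfH((c,a),(j,s))=\bfU_c(a,j)\bfV_j(c,s),
\qquad c\in[r+1],\ a\in[\tfrac vk]\times[k].
\end{equation}
For $c\leq r$, the map $j\mapsto(t_c(j),p_c(j))$ is a bijection onto $[\frac vk]\times[k]$, so $\bfU_c$ is $\bfE\otimes\bfF^*$ with its columns permuted.
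Likewise $q_j$ is a permutation, so $\bfV_j$ is $\bfG^*$ with its rows permuted.
Thus every $\bfU_c$ and $\bfV_j$ is possibly-complex Hadamard.
So is $\bfH$: its entries are unimodular, and in
\begin{equation*}
(\bfH\bfH^*)((c,a),(c',a'))=\sum_{j=1}^v\bfU_c(a,j)\overline{\bfU_{c'}(a',j)}\sum_{s=1}^{r+1}\bfV_j(c,s)\overline{\bfV_j(c',s)}
\end{equation*}
the inner sum vanishes unless $c=c'$, in which case it equals $r+1$ and the outer sum vanishes unless $a=a'$.
This gives all claims of flatness, tightness, orthogonality and complementarity.
Equiangularity follows from $\bfPsi_l^*\bfPsi_l=\frac vk\bfPhi_l^*\bfPhi_l$.

For the last claim with $u\geq2$, take all two-element subsets of $\bbZ_{2u-1}\cup\set{\infty}$.
This design has $b=u(2u-1)$ and $v=r+1=2u$.
It has the round-robin resolution, in which class $c\in\bbZ_{2u-1}$ consists of $\set{c,\infty}$ and the pairs $\set{c-z,c+z}$, $z\in[u-1]$.
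Choose $\bfE$ and $\bfF$ real of sizes $u$ and $2$, and let $\bfG=\bfE\otimes\bfF$.
For $u=1$, take one row of a real Hadamard matrix of size $4$.
\end{proof}

Matrices of the form~\eqref{eq.generalized tensor} are the generalized tensor products of Hosoya and Suzuki, and the fact that they are Hadamard is due to them~\cite[Lemma~4.1]{HosoyaS03}.
Craigen's weaving~\cite{Craigen95} and Di\c{t}\u{a}'s construction~\cite{Dita04} are closely related.
An entrywise formula for a single Kirkman ETF is already in~\cite[Theorem~1]{JasperMF14}.
What we add is that the ETF and its entire complement form one such product, with the last $v$ rows acting as one more parallel class.

\subsection{Steiner ETFs from designs that need not be resolvable}

The proof above bypasses Theorem~1 of~\cite{FickusJMP21}.
For completeness, we derive that result from a single factorization.

\begin{theorem}[Theorem~1 of~\cite{FickusJMP21}]
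For any $\BIBD(v,k,1,r,b)$, the matrices $\bfPhi_1,\dotsc,\bfPhi_k$ give ETFs for $\bbF^b$ and have mutually orthogonal row spaces.
Stacking $\bfPhi_2,\dotsc,\bfPhi_k$ and $\sqrt{k}(\bfI_v\otimes\bfg_2^*)$ gives a Naimark complement of $\bfPhi_1$.
One can take both $\bfF$ and $\bfG$ real exactly when $k=2$ and a real Hadamard matrix of size $v$ exists.
Then $\bfPhi_1$ and its complement are real ETFs of $v^2$ vectors in dimensions $\frac12v(v-1)$ and $\frac12v(v+1)$.
\end{theorem}

\begin{proof}
The rows of $\bfPhi_1,\dotsc,\bfPhi_k$ and $\sqrt{k}(\bfI_v\otimes\bfg_2^*)$ are together exactly the rows of
\begin{equation*}
\begin{bmatrix}(\bfI_b\otimes\bfF^*)\bfPi&\bfzero\\\bfzero&\sqrt{k}\,\bfI_v\end{bmatrix}
\begin{bmatrix}\bfI_v\otimes\bfG_1^*\\\bfI_v\otimes\bfg_2^*\end{bmatrix}.
\end{equation*}
The first factor is $\sqrt k$ times a unitary matrix, and the second is $\bfI_v\otimes\bfG^*$ with its rows permuted.
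So the product is a multiple of a unitary matrix.
With the equiangularity shown after~\eqref{eq.Steiner entries}, this proves the first two assertions.

For the rest, recall that a real Hadamard matrix has size $1$, $2$ or a multiple of $4$.
Since $v=r(k-1)+1>k$, we have $k,r\geq2$.
If $\bfF$ and $\bfG$ are real and $k>2$, then $k\equiv0$ and $r\equiv-1$ modulo $4$, so $v\equiv2$.
This contradicts $bk=vr$.
If $k=2$, then $\bfF$ can be taken real, $\bfG$ has size $r+1=v$, and $b=\frac12v(v-1)$, which gives the remaining claims.
\end{proof}

\end{document}
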